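\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Quasilinear equations with distributional potentials]
{Positive solutions of quasilinear equations with distributional
potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaye, Maz'ya and Verbitsky proved that if a distribution $\sigma$ obeys
suitable upper and lower form bounds in an open set, then
$-\Delta_p u=\sigma|u|^{p-2}u$ has a positive solution there, and $v=\log u$
solves $-\Delta_p v=(p-1)|\nabla v|^p+\sigma$. We give a short proof of their
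theorem, for general quasilinear operators and with the same sharp range of
form bounds. Only weak convergence of gradients is used. The logarithmic
substitution is made before the weak limit of the fluxes has been identified,
and it supplies the convergence of energies needed for Minty's argument. The
continuity in $x$, the convexity and the strict monotonicity assumed in the
original theorem turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Fix $1<p<\infty$ and an open set $\Omega\subset\R^n$, $n\ge1$. The subject of
this note is the equation of Schr\"odinger type
\begin{equation}\label{schro}
-\dv(|\nabla u|^{p-2}\nabla u)=\sigma|u|^{p-2}u\quad\text{in }\Omega,
\end{equation}
together with the equation formally satisfied by $v=\log u$,
\begin{equation}\label{ric}
-\dv(|\nabla v|^{p-2}\nabla v)=(p-1)|\nabla v|^p+\sigma\quad\text{in }\Omega.
\end{equation}
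The potential is a real distribution $\sigma\in W^{-1,p'}_{\loc}(\Omega)$,
$p'=p/(p-1)$, subject to the form bounds
\begin{equation}\label{form}
-\Lambda\int_\Omega|\nabla h|^p\,dx\le\langle\sigma,|h|^p\rangle
\le\lambda\int_\Omega|\nabla h|^p\,dx,\qquad h\in C_0^\infty(\Omega).
\end{equation}

For locally bounded potentials, positive solutions of \eqref{schro} were
studied by Pinchover and Tintarev \cite{PT07}. Their theory was extended to
local Morrey classes by Pinchover and Psaradakis \cite{PP16} and by Hou,
Pinchover and Rasila \cite{HPR}. In these works compactness comes from
Harnack's inequality, which fails under \eqref{form}: solutions may be
unbounded, and may vanish at interior points. The existence theorem under
\eqref{form} alone is due to Jaye, Maz'ya and Verbitsky, in \cite{JMV12} for
$p=2$ and in \cite{JMV13} for all $p$. Later, Adimurthi and Phuc \cite{AP18},
refining a method of Ferone and Murat \cite{FM00}, solved Dirichlet problems
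for both equations in bounded sets. They allow strictly monotone operators
with measurable coefficients. However, they require $\sigma=\dv G+f$ with
global finite energy and smallness conditions on $|G|$ and $|f|$, so their
results do not contain the theorem of \cite{JMV13}. We know of no proof of
that theorem besides the original one, and our purpose is to give a simpler
one.

Solutions are understood as in \cite{JMV13}.

\begin{defn}\label{weak}
We call $u$ a \emph{weak solution} of \eqref{schro} when $u$ and $|u|^{p-2}u$
belong to $W^{1,p}_{\loc}(\Omega)$ and the equation holds in
$\mathcal D'(\Omega)$, its right side being the distribution
$\varphi\mapsto\langle\sigma,|u|^{p-2}u\varphi\rangle$. It is \emph{positive}
if its quasicontinuous representative is positive outside a set of
$p$-capacity zero. A \emph{weak solution} of \eqref{ric} is a distributional
solution $v\in W^{1,p}_{\loc}(\Omega)$.
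\end{defn}

Put $p^{\#}=1$ for $p\le2$, and $p^{\#}=(p-1)^{2-p}$ for $p\ge2$.

\begin{thm}[{\cite[Theorem 1.2]{JMV13}}]\label{model}
Let $\sigma\in W^{-1,p'}_{\loc}(\Omega)$.

{\rm(i)} If \eqref{form} holds with $0<\lambda<p^{\#}$ and $\Lambda>0$, then
\eqref{schro} has a positive weak solution $u$ such that $v=\log u$ is a weak
solution of \eqref{ric}, and $\nabla v=\nabla u/u$ satisfies
\begin{equation}\label{mult}
\int_\Omega|\nabla v|^p|h|^p\,dx\le C_0\int_\Omega|\nabla h|^p\,dx,
\qquad h\in C_0^\infty(\Omega),
\end{equation}
with $C_0=C_0(\Lambda,p)$.

{\rm(ii)} If \eqref{ric} has a weak solution satisfying \eqref{mult}, then
\eqref{form} holds with $\lambda=1$ and $\Lambda=\Lambda(C_0,p)$.
\end{thm}

Hardy potentials show that $p^{\#}$ cannot be increased
\cite[Remark 1.3]{JMV13}.

The proof of (i) in \cite{JMV13} starts from positive solutions $u_k$ of
mollified equations, and has three stages. First, uniform local bounds are
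derived from a criterion for weak reverse H\"older weights to be doubling
\cite[Proposition 2.3]{JMV12} and a Harnack chain argument. Second, a long
truncation argument shows that $\nabla u_k$ converges in measure
\cite[Section 4.6]{JMV13}, so that the limit $u$ solves \eqref{schro}. Third,
the substitution $v=\log u$ is justified.

Our main observation is that \emph{the second stage can be omitted if the
third is carried out ahead of it}. Let $v_k=\log u_k$ and
$F_k=|\nabla v_k|^{p-2}\nabla v_k$. The equation for $u_k$ reads
$-\dv(u_k^{p-1}F_k)=\sigma_ku_k^{p-1}$. This is linear in $F_k$, so it remains
true for the weak limits $u$ and $F$, although $F$ is not yet known. Dividing
by $u_k^{p-1}$ before the limit, and by $u^{p-1}$ after it, we get
\[
-\dv F_k=(p-1)F_k\cdot\nabla v_k+\sigma_k,\qquad
-\dv F=(p-1)F\cdot\nabla v+\sigma.
\]
Comparison shows that $F_k\cdot\nabla v_k\to F\cdot\nabla v$ in
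$\mathcal D'(\Omega)$. Monotonicity then forces $F=|\nabla v|^{p-2}\nabla v$,
and both equations follow at once. We also shorten the first stage. One
computation gives the Caccioppoli estimates, and H\"older's inequality
replaces the doubling criterion and the Harnack chain.

Several ingredients are borrowed. The approximation scheme, the test functions
in the Caccioppoli estimates and the easy proof of (ii) come from
\cite{JMV13}, and the test function used to divide by $u^{p-1}$ is a variant
of the one in Lemma 4.5 there. Applying the John--Nirenberg inequality to
$\log u_k$ is Moser's idea \cite{Mos61}. It also underlies the doubling
criterion of \cite{JMV12}, as does the lowering of the exponent in a reverse
H\"older inequality, which we do by the familiar device of a high power of a
cutoff. The identification of $F$ is Minty's argument \cite{Min63}, localized
as in the homogenization theory of Murat and Tartar (see \cite{Tar09}).
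Exponential test functions have long been used for compactness in equations
like \eqref{ric}; see Boccardo, Murat and Puel \cite{BMP88}.

Apart from basic Sobolev space theory, we quote three classical results: the
existence theorem for coercive monotone problems, Serrin's theorem for bounded
potentials, and the John--Nirenberg inequality. The original proof relies on
all three as well. No result of \cite{JMV12} or \cite{JMV13} is assumed.

\subsection{Plan of the note}
Section \ref{general} states the theorem for general operators, which is the
form we prove. Section \ref{prelim} contains the quoted results and three
elementary lemmas. The proof occupies Section \ref{proofsec}, and Section
\ref{higher} records the higher integrability that it yields.

\section{The theorem for general operators}\label{general}

Let $\A:\Omega\times\R^n\to\R^n$ be a Carath\'eodory function, that is,
measurable in $x$ and continuous in $\xi$. Write
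\[
E(x,\xi)=\A(x,\xi)\cdot\xi .
\]
We assume that there are constants $0<m\le M$ such that, for almost every $x$
and all $\xi,\zeta\in\R^n$ and $t\in\R$,
\begin{gather}
E(x,\xi)\ge m|\xi|^p,\qquad|\A(x,\xi)|\le M|\xi|^{p-1},\label{ellip}\\
\A(x,t\xi)=|t|^{p-2}t\,\A(x,\xi),\label{homog}\\
(\A(x,\xi)-\A(x,\zeta))\cdot(\xi-\zeta)\ge0.\label{mono}
\end{gather}
The two equations, interpreted as in Definition \ref{weak}, become
\begin{align}
-\dv\A(x,\nabla u)&=\sigma|u|^{p-2}u,\label{gschro}\\
-\dv\A(x,\nabla v)&=(p-1)E(x,\nabla v)+\sigma,\label{gric}
\end{align}
and the form bounds become, for $h\in C_0^\infty(\Omega)$,
\begin{equation}\label{gform}
-\Lambda\int_\Omega E(x,\nabla h)\,dx\le\langle\sigma,|h|^p\rangle
\le\lambda\int_\Omega E(x,\nabla h)\,dx.
\end{equation}

\begin{thm}\label{main}
Let $\A$ satisfy \eqref{ellip}--\eqref{mono}, and let
$\sigma\in W^{-1,p'}_{\loc}(\Omega)$.

{\rm(i)} If \eqref{gform} holds with $0<\lambda<p^{\#}$ and $\Lambda>0$, then
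\eqref{gschro} has a positive weak solution $u$ such that $v=\log u$ is a weak
solution of \eqref{gric}, and $\nabla v=\nabla u/u$ satisfies \eqref{mult}
with $C_0=C_0(\Lambda,p,m,M)$.

{\rm(ii)} If \eqref{gric} has a weak solution satisfying \eqref{mult}, then
\eqref{gform} holds with $\lambda=(M/m)^p$ and $\Lambda=(M/m)(2(p-1)C_0+1)$.
\end{thm}

Theorem \ref{model} is the case $\A(x,\xi)=|\xi|^{p-2}\xi$, where $m=M=1$.

\begin{rem}
The conclusions are those of \cite[Theorem 2.2]{JMV13}, where the dependence
of constants on the structural data is partly suppressed by convention. That
theorem has three more hypotheses: a quantitative strict form of \eqref{mono},
a modulus of continuity for $\A$ in $x$, and convexity of $E$ in $\xi$. The
possibility of relaxing the continuity was raised in
\cite[Remark 2.1]{JMV13}.
\end{rem}

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We usually omit $x$ from $\A$ and $E$, and $dx$ from integrals. The compactly
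supported functions in $W^{1,p}(\Omega)$ form the space $W^{1,p}_c(\Omega)$.
The condition $\sigma\in W^{-1,p'}_{\loc}(\Omega)$ means that in each open
$U\Subset\Omega$ we have $\sigma=\dv T$ for some $T\in L^{p'}(U)^n$. Then
$\langle\sigma,\varphi\rangle=-\int T\cdot\nabla\varphi$ for
$\varphi\in W^{1,p}_c(U)$. In \cite{JMV13} the local spaces are denoted by
$L^{1,p}_{\loc}$ and $L^{-1,p'}_{\loc}$.

Our sequences will be defined on sets $\Omega_k$ increasing to $\Omega$.
Statements about their local boundedness or convergence refer, on each compact
set, to all large $k$. Recall that a bounded sequence in $W^{1,p}$ which
converges almost everywhere converges weakly in $W^{1,p}$ to the same limit.

\subsection{A substitute for convexity}

\begin{lem}\label{perturb}
If $\A$ satisfies \eqref{ellip}--\eqref{mono}, then for every $t>1$
\[
E(\xi+\zeta)\le t^{p-1}E(\xi)+C(t,p,M)\bigl(|\xi|^{p-1}|\zeta|+|\zeta|^p\bigr).
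\]
\end{lem}

\begin{proof}
The difference of $\xi+\zeta$ and $t\xi$ equals both
$t\zeta-(t-1)(\xi+\zeta)$ and $\zeta-(t-1)\xi$. Hence \eqref{mono} and
\eqref{homog} give
\[
t\A(\xi+\zeta)\cdot\zeta-(t-1)E(\xi+\zeta)
\ge t^{p-1}\bigl(\A(\xi)\cdot\zeta-(t-1)E(\xi)\bigr).
\]
Divide by $t-1$ and use the upper bound in \eqref{ellip}.
\end{proof}

\subsection{Smoothing}\label{smoothing}
Let $\Omega_1\Subset\Omega_2\Subset\cdots$ be open sets with union $\Omega$.
Let $\rho_k\ge0$ be standard mollifiers supported in $B(0,\varepsilon_k)$,
where $\varepsilon_k<\operatorname{dist}(\Omega_k,\partial\Omega)$ and
$\varepsilon_k\to0$. In $\Omega_k$ define
\[
\sigma_k=\rho_k*\sigma,\qquad\A_k(\cdot,\xi)=\rho_k*\A(\cdot,\xi),\qquad
E_k(x,\xi)=\A_k(x,\xi)\cdot\xi.
\]
Then $\sigma_k$ is a bounded function. Averaging preserves
\eqref{ellip}--\eqref{mono}, so $\A_k$ satisfies these conditions with the
same $m$ and $M$.

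\begin{lem}\label{moll}
{\rm(a)} If \eqref{gform} holds, then it holds with $\sigma_k,E_k$ in place of
$\sigma,E$ for all $h\in W^{1,p}_0(\Omega_k)$.

{\rm(b)} If $\varphi_k\to\varphi$ weakly in $W^{1,p}(\Omega)$, with supports
in a fixed compact set $K\subset\Omega$, then
$\langle\sigma_k,\varphi_k\rangle\to\langle\sigma,\varphi\rangle$.
\end{lem}

\begin{proof}
(a) For $h\in C_0^\infty(\Omega_k)$, apply \eqref{gform} to $h(\cdot+y)$ and
integrate against $\rho_k(y)\,dy$. The general case follows by density.

(b) Write $\sigma=\dv T$ near $K$. For large $k$ we have
$\langle\sigma_k,\varphi_k\rangle=-\int(\rho_k*T)\cdot\nabla\varphi_k$, and
$\rho_k*T\to T$ in the norm of $L^{p'}(K)$.
\end{proof}

\subsection{Existence for bounded potentials}
We need two classical facts.

\emph{Surjectivity} (Brezis; see \cite[Chapter 27]{Zei90}). Let $X$ be a real
separable reflexive Banach space and $S=S_1+S_2:X\to X^*$. Suppose that $S_1$
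is bounded, continuous and monotone, that $S_2$ maps weakly convergent
sequences to norm convergent ones, and that
$\langle Sh,h\rangle/\|h\|\to\infty$ as $\|h\|\to\infty$. Then $S$ is onto.

\emph{Local bounds} (Serrin \cite{Ser64}). Let $\A$ satisfy \eqref{ellip} in a
connected open set $V$, and let $b\in L^\infty(V)$. If
$0\le u\in W^{1,p}(V)$ solves $-\dv\A(\nabla u)=bu^{p-1}$ and $u\not\equiv0$,
then $u$ and $1/u$ are locally bounded in $V$. (Serrin takes $n\ge2$. For
$n=1$, add a variable and use the field
$(\A(x_1,\xi_1),|\xi_2|^{p-2}\xi_2)$.)

\begin{lem}\label{exist}
Let $\A$ satisfy \eqref{ellip}--\eqref{mono} in a bounded connected open set
$V$. Suppose that $b\in L^\infty(V)$, $0<\lambda<1$, and
$\int b|h|^p\le\lambda\int E(\nabla h)$ for all $h\in W^{1,p}_0(V)$. Then
$-\dv\A(\nabla u)=bu^{p-1}$ has a solution $u\in W^{1,p}(V)$, $u>0$, with $u$
and $1/u$ locally bounded.
\end{lem}

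\begin{proof}
On $W^{1,p}_0(V)$ let $Sh=-\dv\A(\nabla h)-b|1+h|^{p-2}(1+h)$. The first term
has the properties required of $S_1$, and by Rellich's theorem the second has
the property required of $S_2$. Since $|1+h|^{p-2}(1+h)h$ differs from $|h|^p$
by at most $C(1+|h|^{p-1})$,
\[
\langle Sh,h\rangle\ge(1-\lambda)m\|\nabla h\|_p^p
-C\bigl(1+\|\nabla h\|_p^{p-1}\bigr).
\]
So $Sh=0$ for some $h$. Put $u=1+h$, which is not identically zero because
$-1\notin W^{1,p}_0(V)$. Testing with $z=\min(u,0)\in W^{1,p}_0(V)$ gives
$\int E(\nabla z)=\int b|z|^p\le\lambda\int E(\nabla z)$. Thus $z=0$, and
Serrin's theorem applies.
\end{proof}

\subsection{The John--Nirenberg inequality}
Cubes have sides parallel to the axes, and $f_Q$ is the mean of $f$ over $Q$.
By \cite{JN61}, there are $c_n,C_n>0$ with the following property. If
$f\in L^1(Q)$ and $\int_{Q'}|f-f_{Q'}|\le D|Q'|$ for all cubes $Q'\subset Q$,
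then
\begin{equation}\label{JN}
\int_Q\exp\bigl(c_n|f-f_Q|/D\bigr)\le C_n|Q|.
\end{equation}

\section{Proof of the theorem}\label{proofsec}

We begin with part (i). Working in each component separately, we may assume
that $\Omega$ is connected. Set $q=\max(1,p-1)$, and note that
\begin{equation}\label{sharp}
pq-p+1=p^{\#}q^p.
\end{equation}
No constant in this section depends on $k$.

\subsection{The approximating sequence}
Choose the sets $\Omega_k$ of Section \ref{smoothing} smooth and connected.
Since $\lambda<p^{\#}\le1$, Lemmas \ref{moll}(a) and \ref{exist} provide
positive solutions $u_k\in W^{1,p}(\Omega_k)$ of
$-\dv\A_k(\nabla u_k)=\sigma_ku_k^{p-1}$, with $u_k$ and $1/u_k$ locally
bounded in $\Omega_k$. Put
\[
v_k=\log u_k,\qquad w_k=u_k^{p-1},\qquad F_k=\A_k(\nabla v_k).
\]
After multiplying $u_k$ by a constant, we have $\int_Bv_k=0$ for a fixed ball
$B\Subset\Omega_1$. By homogeneity $\A_k(\nabla u_k)=w_kF_k$, so the equation
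says that
\begin{equation}\label{Sk}
\int w_kF_k\cdot\nabla\varphi=\langle\sigma_k,w_k\varphi\rangle,
\qquad\varphi\in W^{1,p}_c(\Omega_k).
\end{equation}
If $\varphi$ is also bounded, we may replace it by $\varphi/w_k$ and obtain
\begin{equation}\label{Rk}
\int F_k\cdot\nabla\varphi-(p-1)\int\varphi\,F_k\cdot\nabla v_k
=\langle\sigma_k,\varphi\rangle.
\end{equation}

\begin{prop}\label{bounds}
The sequences $v_k$, $u_k$ and $w_k$ are bounded in $W^{1,p}_{\loc}(\Omega)$.
\end{prop}

\subsection{A Caccioppoli estimate}

\begin{lem}\label{cacc}
For $s=0$ and for $s=q$,
\begin{equation}\label{caccineq}
\int u_k^{ps}|\nabla v_k|^p|h|^p\le C_s\int u_k^{ps}|\nabla h|^p,
\qquad h\in C_0^\infty(\Omega_k),
\end{equation}
where $C_0=C_0(\Lambda,p,m,M)$ and $C_q=C_q(\lambda,p,m,M)$.
\end{lem}

\begin{proof}
Let $f=u_k^sh$, so that $\nabla f=sf\nabla v_k+u_k^s\nabla h$. Consider the
finite quantities
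\[
X=\int|f|^pE_k(\nabla v_k),\qquad Y=\int u_k^{ps}|\nabla h|^p.
\]
By \eqref{ellip} it suffices to show that $X\le CY$. With $\varphi=|f|^p$,
identity \eqref{Rk} becomes
\[
(ps-p+1)X+p\int|f|^{p-2}f\,u_k^s\,F_k\cdot\nabla h
=\langle\sigma_k,|f|^p\rangle.
\]
By \eqref{ellip} and H\"older's inequality, the second term is at most
$CX^{1/p'}Y^{1/p}$ in absolute value. We estimate the right side by Lemma
\ref{moll}(a). If $s=0$, the lower form bound gives
\[
(p-1)X\le\Lambda MY+CX^{1/p'}Y^{1/p}.
\]
If $s=q$, the upper form bound and Lemma \ref{perturb}, with
$\xi=sf\nabla v_k$ and $\zeta=u_k^s\nabla h$, give
\begin{equation}\label{absorb}
(ps-p+1-\lambda t^{p-1}s^p)X\le C(t)\bigl(X^{1/p'}Y^{1/p}+Y\bigr).
\end{equation}
By \eqref{sharp}, the coefficient on the left is positive for $t>1$ close to
$1$. In both cases Young's inequality yields $X\le CY$.
\end{proof}

\subsection{Uniform local bounds: the proof of Proposition \ref{bounds}}

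\begin{proof}
By \eqref{caccineq} with $s=0$, the sequence $\nabla v_k$ is bounded in
$L^p_{\loc}(\Omega)$. Since $\int_Bv_k=0$, Poincar\'e's inequality in each
$\Omega_j$ shows that $v_k$ is bounded in $W^{1,p}_{\loc}(\Omega)$.

Fix an open cube $Q$ with $2Q\Subset\Omega$, and let $k$ be so large that
$2Q\Subset\Omega_k$. If $Q'\subset Q$ is a cube of side $\ell$, then
\eqref{caccineq}, with $s=0$ and a cutoff supported in $2Q'$, gives
$\int_{Q'}|\nabla v_k|^p\le C\ell^{n-p}$. Hence
$\int_{Q'}|v_k-(v_k)_{Q'}|\le C|Q'|$ by Poincar\'e's inequality. The means
$(v_k)_Q$ are bounded, so \eqref{JN} provides $\gamma>0$ such that
\begin{equation}\label{small}
\int_Qe^{\gamma|v_k|}\le C.
\end{equation}

Choose $r\in(p,\infty)$ with $W^{1,p}_0(Q)\subset L^r(Q)$, define $a$ by
$1/a=1/p-1/r$, and fix an integer $N>\max(1,qa/\gamma)$. Let $g=u_k^q$. Then
$\|g^{1/N}\|_a\le C$ by \eqref{small}, all norms being taken over $Q$. Fix
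$0\le\eta\in C_0^\infty(Q)$. Sobolev's inequality, \eqref{caccineq} with $s=q$
and $h=\eta^N$, and H\"older's inequality give in turn
\begin{align*}
\|\eta^Ng\|_r&\le C\|\nabla(\eta^Ng)\|_p\le C\|\eta^{N-1}g\|_p\\
&\le C\|(\eta^Ng)^{1-1/N}\|_r\,\|g^{1/N}\|_a\le C\|\eta^Ng\|_r^{1-1/N}.
\end{align*}
As $\|\eta^Ng\|_r$ is finite, every term in this chain is bounded
independently of $k$. Thus $u_k^q$ is bounded in $W^{1,p}_{\loc}(\Omega)$.

Finally, for $0<s\le q$ we have $u_k^s\le1+u_k^q$, and therefore
$|\nabla u_k^s|=su_k^s|\nabla v_k|\le q|\nabla v_k|+|\nabla u_k^q|$. Take $s=1$
and $s=p-1$.
\end{proof}

\subsection{Passage to the limit}
By Proposition \ref{bounds} and Rellich's theorem, we may pass to a
subsequence along which $v_k\to v$ weakly in $W^{1,p}_{\loc}$ and almost
everywhere, and $F_k\to F$ weakly in $L^{p'}_{\loc}$. Put $u=e^v$ and
$w=u^{p-1}$. Then $u_k\to u$ and $w_k\to w$ almost everywhere, hence weakly in
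$W^{1,p}_{\loc}$ and strongly in $L^p_{\loc}$. In particular
$u,u^{p-1}\in W^{1,p}_{\loc}(\Omega)$, and $\nabla u=u\nabla v$ by the chain
rule on lines. The quasicontinuous representative of $v$ is finite outside a
set of $p$-capacity zero, so $u$ is positive.

Weak lower semicontinuity in \eqref{caccineq} with $s=0$ proves \eqref{mult}.
By mollification and Fatou's lemma, \eqref{mult} extends to all
$h\in W^{1,p}_c(\Omega)$. It remains to verify the two equations.

\medskip
\emph{Step 1: the limit of \eqref{Sk}.}
The fields $w_kF_k$ tend to $wF$ in $\mathcal D'(\Omega)$, because $w_k\to w$
strongly in $L^p_{\loc}$. They equal $\A_k(\nabla u_k)$, so they are bounded
in $L^{p'}_{\loc}$, and therefore converge weakly there. With Lemma
\ref{moll}(b), this gives
\begin{equation}\label{S}
\int wF\cdot\nabla\varphi=\langle\sigma,w\varphi\rangle
\end{equation}
for every $\varphi\in W^{1,p}_c(\Omega)$ such that the sequence $w_k\varphi$
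is bounded in $W^{1,p}(\Omega)$. All $\varphi\in C_0^\infty(\Omega)$ have this
property.

\medskip
\emph{Step 2: division by $w$.}
Fix $\eta\in C_0^\infty(\Omega)$ and $\delta>0$, and let
\[
\varphi=\frac{\eta}{w+\delta},\qquad\theta=\frac{w}{w+\delta}.
\]
Both $1/(w+\delta)$ and $\theta$ are smooth bounded Lipschitz functions of
$v$, and
\[
\nabla\varphi=\frac{\nabla\eta-(p-1)\theta\eta\nabla v}{w+\delta},\qquad
\nabla\theta=(p-1)\theta(1-\theta)\nabla v.
\]
Applying \eqref{mult} to $h=\eta w_k$, we find that
\[
\delta\|w_k\nabla\varphi\|_p
\le\|w_k\nabla\eta\|_p+(p-1)C_0^{1/p}\|\nabla(\eta w_k)\|_p\le C.
\]
Since also $|\varphi|\le|\eta|/\delta$, the sequence $w_k\varphi$ is bounded
in $W^{1,p}(\Omega)$. So \eqref{S} applies, and it reads
\[
\int\theta\,F\cdot\nabla\eta-(p-1)\int\theta^2\eta\,F\cdot\nabla v
=\langle\sigma,\theta\eta\rangle.
\]
Let $\delta\to0$. Then $\theta\to1$ boundedly almost everywhere, and
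$\theta\eta\to\eta$ in $W^{1,p}(\Omega)$ by dominated convergence. Hence
\begin{equation}\label{R}
\int F\cdot\nabla\eta-(p-1)\int\eta\,F\cdot\nabla v=\langle\sigma,\eta\rangle.
\end{equation}

\medskip
\emph{Step 3: identification of $F$.}
Take $\varphi=\eta$ in \eqref{Rk}. The first and last terms converge to the
corresponding terms of \eqref{R}, so the middle one does too:
\[
\int\eta\,F_k\cdot\nabla v_k\longrightarrow\int\eta\,F\cdot\nabla v.
\]
For fixed $\xi\in\R^n$ we have $\A_k(\cdot,\xi)\to\A(\cdot,\xi)$ strongly in
$L^{p'}_{\loc}$. Thus, if $\eta\ge0$, the monotonicity of $\A_k$ gives
\[
\int\eta\,(F-\A(x,\xi))\cdot(\nabla v-\xi)
=\lim_{k\to\infty}\int\eta\,(F_k-\A_k(x,\xi))\cdot(\nabla v_k-\xi)\ge0.
\]
It follows that for almost every $x$,
\[
(F(x)-\A(x,\xi))\cdot(\nabla v(x)-\xi)\ge0
\]
for all rational $\xi$, and then for all $\xi$ by continuity. Put
$\xi=\nabla v(x)-t\zeta$, divide by $t>0$, and let $t\to0$. We get
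$(F(x)-\A(x,\nabla v(x)))\cdot\zeta\ge0$ for every $\zeta\in\R^n$. Therefore
\[
F=\A(\nabla v),\qquad wF=\A(\nabla u).
\]
Now \eqref{S} is the equation \eqref{gschro}, and \eqref{R} is the equation
\eqref{gric}. This proves part (i). \qed

\subsection{The converse: part (ii) of Theorem \ref{main}}
Let $h\in C_0^\infty(\Omega)$. The function $|h|^p$ is $C^1$ with compact
support, so we may test \eqref{gric} with it:
\[
\langle\sigma,|h|^p\rangle
=p\int|h|^{p-2}h\,\A(\nabla v)\cdot\nabla h-(p-1)\int|h|^pE(\nabla v).
\]
Write $\alpha=|h||\nabla v|$ and $\beta=|\nabla h|$. By \eqref{ellip} and
Young's inequality,
\begin{align*}
\langle\sigma,|h|^p\rangle
&\le\int\bigl(pM\alpha^{p-1}\beta-(p-1)m\alpha^p\bigr)
\le M^pm^{1-p}\int\beta^p,\\
-\langle\sigma,|h|^p\rangle
&\le M\int\bigl(p\alpha^{p-1}\beta+(p-1)\alpha^p\bigr)
\le M\int\bigl(2(p-1)\alpha^p+\beta^p\bigr).
\end{align*}
Since $\int\alpha^p\le C_0\int\beta^p$ and $m\beta^p\le E(\nabla h)$, we obtain
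\eqref{gform} with the stated constants. \qed

\section{Higher integrability}\label{higher}

Smaller values of $\lambda$ give better solutions, as was shown in
\cite[Section 5]{JMV13} by an iteration of Brezis--Kato type. The argument
above gives this without iteration. Suppose, in Theorem \ref{main}(i), that
\[
\lambda<(ps-p+1)s^{-p}\quad\text{for some }s>q.
\]
Then the coefficient in \eqref{absorb} is positive for $t$ close to $1$, so
Lemma \ref{cacc} holds for this $s$. The proof of Proposition \ref{bounds},
with $s$ in place of $q$, shows that $u_k^s$ is bounded in
$W^{1,p}_{\loc}(\Omega)$. Hence the solution constructed above satisfies
$u^s\in W^{1,p}_{\loc}(\Omega)$.

\end{document}
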